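\documentclass[aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact bounds on the thermal support of merged neutron stars:
the threshold for collapse in the nonrotating limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Whether the remnant of a neutron-star merger collapses promptly or after a delay depends in part on the heat produced by shocks. Baiotti, Giacomazzo and Rezzolla found that an ideal fluid with adiabatic exponent $\Gamma=2$ resists collapse for longer than the corresponding polytrope. Later numerical models with other equations of state have shown that heat can change the maximum mass in either direction. We treat this problem analytically for static, spherical remnants, in full general relativity and for nonuniform heating of any strength. We prove that: \textit{(i)} For the $\Gamma=2$ ideal fluid, \textit{every} convectively stable distribution of heat strictly raises the baryon mass that can be held in radially stable equilibrium; \textit{(ii)} For a general equation of state, the part of a hot star whose pressure exceeds the largest thermal pressure $\Pi$ never contains more than the cold maximum baryon mass. If the energy density decreases outwards, heat therefore adds at most $4\pi R^4\Pi/M$, where $M$ and $R$ are the mass and radius of the hot star; \textit{(iii)} Heat confined to regions where the thermal index and the cold sound speed satisfy $\Gamma_{\rm th}-1\le c_s^2$ \textit{lowers} the maximum baryon mass by at least an explicit amount. Rotation and dynamics are not included, so these results concern the threshold for the collapse and not its time.
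\end{abstract}

\maketitle

\section{Introduction}

The merger of two neutron stars usually produces an object that is too massive to survive as a cold, nonrotating star. Its collapse to a black hole (BH) can be postponed by rotation and by the heat generated when the stars collide. The length of this delay shapes both the gravitational-wave signal and the torus left around the BH. It is therefore important to know when heat supports the remnant, and by how much.

Baiotti, Giacomazzo and Rezzolla~\cite{BGR} isolated the effect by evolving the same initial data with two equations of state (EOSs): a polytrope, which cannot be heated, and an ideal fluid, which can. Both had $\Gamma=2$. For their high-mass binary the interval between merger and collapse grew from about $3$ to about $8\,{\rm ms}$. For their low-mass binary it grew from about $16\,{\rm ms}$ to more than could be simulated. They attributed the delay to the additional pressure of the heated matter.

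Many calculations have since refined this picture. Cooling has been shown to trigger the collapse of a $\Gamma=2$ remnant~\cite{PES}, and the outcome of mergers has been surveyed for a range of thermal prescriptions~\cite{BJO,Han,Prompt}. Equilibrium models have shown, however, that additional pressure need not mean additional support, because heat also gravitates. Kaplan {\it et al.}~\cite{Kaplan}, whose question is the closest to ours, found that with nuclear EOSs hot maximum-mass configurations generally carry no more baryon mass than cold ones. For hyperonic matter, even the direction in which entropy moves the maximum mass depends on the model~\cite{Koch}.

Each of these studies covers a finite set of EOSs and thermal profiles. On the analytic side, \textit{uniform} heating of an ideal fluid is known to be a rescaling, a fact that Shapiro applied to collisions~\cite{Shapiro}. Shocks do not heat uniformly, and this argument then no longer applies. For Newtonian stars, a turning-point principle has recently been proved when the entropy is a small prescribed function of the enclosed mass~\cite{LWZ}. We know of no earlier result that fixes the sign of the change in the maximum baryon mass, or bounds its size, for finite and nonuniform heating of a relativistic star.

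We provide both here. Theorem~1 shows that, for the EOS of ref.~\cite{BGR}, the pressure of the heat outweighs its gravity for all convectively stable entropy profiles. Theorem~2 bounds the thermal support for a general EOS and identifies a regime in which it is negative. Both concern the baryon mass, which is the quantity that the remnant inherits from the binary.

The price for this generality is spherical symmetry. Real remnants rotate differentially and oscillate, so our results establish the thermal mechanism in the nonrotating limit and do not predict lifetimes.

Several of our tools are adapted from other problems. Monotone iteration and the stability of the minimal solution come from the theory of semilinear elliptic equations~\cite{KC,CR}. Variational methods for stellar mass bounds go back to Rhoades and Ruffini~\cite{RR} (see ref.~\cite{Causal} for a recent Hamiltonian treatment), and bounds on dimensionless interior variables go back to Bondi~\cite{Bondi}.

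Section II sets up the equations and derives a comparison principle. Section III treats the ideal fluid and Section IV a general EOS. Two technical inequalities are proved in the Appendix. Throughout, $c=G=1$.

\section{Mathematical Setup}

\subsection{Equilibrium system for the fields and the matter}

We write the metric as
\begin{equation}
ds^2=-\alpha^2dt^2+N^{-2}dr^2+r^2d\Omega^2,\qquad N\equiv\sqrt{1-2m/r}\,.
\end{equation}
Fluid shells are labelled by the enclosed baryon mass $a$, and a prime denotes $d/da$. Once the entropy of each shell is given, the matter is described by its specific enthalpy $h(p,a)$. The rest-mass density $\rho$ and the energy density $e$ follow from $1/\rho=\partial h/\partial p$ and $e=\rho h-p$.

We assume that $h(0,a)\ge1$ and that $\rho$ is continuous and strictly increasing in $p$. Then $h$ is concave in $p$ and $e\ge\rho$. We also assume that, on bounded ranges of pressure,
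\begin{equation}
\label{low}
\rho\ge {\rm const}\times p^{\nu},\qquad 0\le\nu<3/4 .
\end{equation}
This holds for self-bound matter and for matter whose adiabatic exponent at low density exceeds $4/3$.

With $v\equiv4\pi r^3/3$, the Tolman-Oppenheimer-Volkoff equations are
\begin{align}
\label{vm}
&v'=N/\rho,\qquad m'=Ne/\rho,\\
\label{tov}
&p'=-hg,\qquad g\equiv\frac{m+3pv}{4\pi r^4N},
\end{align}
with $v(0)=m(0)=0$. Note that $g$ increases with $p$ and $m$ and decreases with $r$. An \textit{equilibrium} is a solution whose pressure falls from a central value $p_c$ to zero at $a=M_b$, where $r=R<\infty$ and $m=M$. The lapse obeys $(\ln\alpha)'=g/\rho$ and equals $N$ at the surface.

A subscript $0$ refers to cold matter, and $M_*$ is the supremum of the baryon masses of the cold equilibria.

\subsection{Supported configurations}

Consider a continuous, piecewise differentiable profile $p(a)\ge0$ on $[0,M_b]$. We call it \textit{supported} if eqs.~\eqref{vm} have a bounded solution with $N>0$ and if
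\begin{equation}
-p'\ge hg .
\end{equation}
The net force on every shell then points outwards or vanishes. We first show that letting such a configuration expand weakens its gravity.

\medskip\noindent\textbf{Lemma 1.}
\textit{Let barred quantities belong to a supported profile. Let $0\le p\le\bar p$ with $p'=-\bar h\bar g$, and let}
\begin{equation}
v'=Nu,\qquad m'=N(k-pu),\qquad v(0)=m(0)=0 .
\end{equation}
\textit{Here $u(a)$ and $k(a)$ are integrable, continuous at $a=0$, and satisfy}
\begin{equation}
\label{uk}
u\ge1/\bar\rho,\qquad u(0)>1/\bar\rho(0),\qquad pu<k\le(\bar e+p)/\bar\rho .
\end{equation}
\textit{Then $v>\bar v$, $m<\bar m$, $N>\bar N$ and $g\le\bar g$ for $a>0$.}
\medskip

To prove this, set $Q\equiv m-\bar m+p(v-\bar v)$. Then $Q(0)=0$ and
\begin{equation}
Q'=Nk-\bar N\,\frac{\bar e+p}{\bar\rho}-\bar h\bar g\,(v-\bar v)
\le k(N-\bar N)-\bar h\bar g\,(v-\bar v).
\end{equation}
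At fixed $a$, the function
\begin{equation}
F(v)\equiv\left[1-\frac{2(\bar m+p\bar v)}{r}+\frac{2pv}{r}\right]^{1/2}
\end{equation}
is strictly concave, because $r\propto v^{1/3}$. At $v=\bar v$ it has the value $\bar N$ and the slope $(\bar m+3p\bar v)/(4\pi\bar r^4\bar N)\le\bar g$.

Suppose that $v>\bar v$ and $Q\ge0$. Then $N\le F(v)<\bar N+\bar g(v-\bar v)$, and $k\le\bar h$ gives $Q'<0$. Now $v>\bar v$ for small $a$, by \eqref{uk}, and so $Q<0$ for as long as this remains true. But then $m<\bar m$ and $N>\bar N$, whence $(v-\bar v)'\ge0$. The inequality $v>\bar v$ therefore persists, and the lemma follows.

\medskip\noindent\textbf{Lemma 2.}
\textit{If a supported profile $\bar p$ of baryon mass $M_b$ exists, then so does an equilibrium of baryon mass $M_b$ with $p_c\le\bar p(0)$.}
\medskip

Starting from $p_1=\bar p$, define
\begin{equation}
\label{iter}
p_{j+1}(a)=\int_a^{M_b}h_jg_j\,da\ \le\ p_j(a).
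\end{equation}
If equality holds at $a=0$, then $p_j$ is an equilibrium. Otherwise we apply Lemma~1 with $u=1/\rho(p_{j+1})$ and $k=h(p_{j+1})$. The upper bound on $k$ in \eqref{uk} is the concavity of $h$. The function $u$ is integrable by \eqref{low}, since $p_{j+1}$ vanishes linearly at the surface. We obtain $h_{j+1}g_{j+1}\le h_jg_j=-p_{j+1}'$, so $p_{j+1}$ is supported too. Along the sequence $p_j$ and $m_j$ decrease, while $v_j$ and $N_j$ increase.

The pressures cannot tend to zero. With positive constants $C_i$ independent of $j$, we have $m_j\ge C_1a$ and $v_j\le C_2\,a\,p_j^{-\nu}$. Hence $-p_j'\ge C_3\,a^{-1/3}p_j^{4\nu/3}$, and
\begin{equation}
p_j^{\,1-4\nu/3}\ge C_4\big(M_b^{2/3}-a^{2/3}\big).
\end{equation}
By dominated convergence in \eqref{iter} and in the integral form of \eqref{vm}, the limit solves \eqref{vm} and \eqref{tov} on $[0,M_b)$, with $p\to0$ at $M_b$.

Finally, the radius is finite. Otherwise, integrating $dp/dr\le-C_5\,p^\nu/r^2$ inwards from infinity would give $\rho\ge C_6\,r^{-\nu/(1-\nu)}$ at large $r$. Since $\nu/(1-\nu)<3$, the baryon mass would diverge.

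\section{Thermal support: ideal-fluid EOS}

For the ideal fluid with $\Gamma=2$,
\begin{equation}
p=K(a)\rho^2,\qquad e=\rho+p,\qquad h=1+2\sqrt{K(a)p}\,,
\end{equation}
and the specific entropy is an increasing function of $K$. The cold polytrope has $K=K_0$, and shocks can only increase $K$. Stability against convection requires that $K$ does not decrease outwards~\cite{Thorne}.

We call $K(a)\ge K_0$ \textit{admissible} if it is bounded, continuous, piecewise smooth and nondecreasing on $a\ge0$. An equilibrium is \textit{radially stable} if it has no growing adiabatic radial mode.

\medskip\noindent\textbf{Theorem 1.}
\textit{Let the polytrope $K_0$ have an equilibrium of baryon mass $M_0$. Let $K(a)$ be admissible and not identically $K_0$ on $[0,M_0]$. Then there is an $M_1>M_0$ such that, for every $M_b\in(0,M_1]$, the ideal fluid with profile $K(a)$ has a radially stable equilibrium of baryon mass $M_b$.}
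\medskip

The case of interest is the heaviest polytrope, for which $M_0=M_*\simeq0.180\sqrt{K_0}$~\cite{CST}. A remnant with $M_*<M_b\le M_1$ then has a stable equilibrium while it is hot and no equilibrium at all when it is cold. The proof occupies the rest of this Section.

\subsection{Properties of the equilibria}

We let a dot denote $d/d\ln r$ and introduce
\begin{equation}
X\equiv\frac{\dot\alpha}{\alpha}=\frac{m+3pv}{rN^2},\qquad
P\equiv\frac{4\pi r^2p}{N^2},\qquad D\equiv\frac{4\pi r^2\rho}{N^2}.
\end{equation}
The equilibrium equations give $\dot p/p=-X(2+D/P)$ and $\dot N/N=X-D-2P$, and hence
\begin{align}
\label{Xdot}
\dot X&=4P-X-2X^2+2XP+D(1+X),\\
\label{Pdot}
\dot P&=P(2-4X+4P)+D(2P-X).
\end{align}
We also need the Tolman mass $M_T\equiv\alpha(m+3pv)/N=\alpha NrX$. It equals $M$ at the surface and satisfies
\begin{equation}
\label{tolman}
M_T'=\alpha\left(h+\frac{2p}{\rho}\right),\qquad
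\sigma\equiv\frac{\dot M_T}{M_T}=\frac{D+4P}{X}.
\end{equation}

Appendix A\,1 shows that, for every admissible $K$ and every $p_c$,
\begin{equation}
\label{lines}
\sigma<4-X,\qquad \sigma<6-2X .
\end{equation}
It also shows that the radius is finite and that $M_b\to0$ as $p_c\to0$. The equations are regular at the surface when $\sqrt p$ is the independent variable, so the solutions depend differentiably on their data there as well.

From \eqref{lines} we have $X<3$ and $P<\sigma X/4<1$. Furthermore,
\begin{equation}
\label{poly}
P+X^2-2XP>0,\qquad 3X+2P-4XP>0 .
\end{equation}
The first expression equals $(X-P)^2+P(1-P)$. The second is clearly positive for $X\le1/2$, and otherwise it exceeds $X[6-\sigma(2X-1)]/2$. By \eqref{lines}, the square bracket exceeds $(2-X)(5-2X)\ge0$ for $X\le2$, and $(2X-3)(2X-4)\ge0$ for $X\ge2$.

We shall also use a lower bound on the baryon mass $b\equiv M_b-a$ lying above a shell. The quantity $q\equiv4\pi r^4\alpha p/M_T=NrP/X$ obeys
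\begin{equation}
\dot q=q\,(4-\sigma-X-XD/P),\qquad \dot a=qXD/P .
\end{equation}
By \eqref{lines}, $a+q$ increases outwards. Since $q=0$ at the surface, $b>q$, that is,
\begin{equation}
\label{above}
\alpha b>M_TP/X^2 .
\end{equation}

\subsection{Static perturbations}

Set $\Lambda\equiv\alpha/N$, so that $\Lambda'=\Lambda h/(rN)$. Together with \eqref{vm} and \eqref{tov}, this is a canonical system with ``time'' $a$. The coordinates are $(v,m)$, the momenta are $(\varpi,\Lambda)$ with $\varpi\equiv\Lambda p$, and the Hamiltonian is
\begin{equation}
{\cal H}=\Lambda\,N(v,m)\,h(\varpi/\Lambda,a)=\alpha h .
\end{equation}
Because ${\cal H}$ is homogeneous of degree one in the momenta, $\Lambda(\Delta m+p\Delta v)$ is constant for every solution $\Delta$ of the linearized equations at fixed $a$ and $K(a)$.

When this constant vanishes, the variables $\zeta\equiv-\Delta r/r$ and $y\equiv\Delta p/p$ satisfy
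\begin{equation}
\label{aux}
\Delta\ln N=-X\zeta,\qquad \Delta\ln(m+3pv)=\frac PX\,(y-2\zeta).
\end{equation}
The linearized equations then become
\begin{align}
\label{zdot}
\dot\zeta&=(X-3)\zeta+y/2,\\
\label{ydot}
\dot y&=-Xy+\left(2+\frac DP\right)\big[(X-P)y-S\zeta\big],
\end{align}
where $S\equiv4X-2P+X^2>0$.

Two such solutions are needed. The \textit{inner} one, $(\zeta_c,y_c)$, is generated by $p_c\,\partial/\partial p_c$ and is regular at the center. The \textit{outer} one is generated by $-R\,\partial/\partial R$, when the equations are integrated inwards from $p=0$ and $\Lambda=1$ at fixed $M$ and $M_b$. From now on $\Delta$, $\zeta$ and $y$ refer to the outer solution. At the surface it has
\begin{equation}
\label{surf}
\zeta=1,\qquad y=\Delta\ln g=4+X,\qquad \Delta m=\Delta\Lambda=0 .
\end{equation}

Next let $\delta$ be the variation of an equilibrium produced by a change of $p_c$, or by a change $\delta K$ supported away from the center. At fixed pressure the latter changes the enthalpy by $(p/\rho)\,\delta\ln K$. Hamilton's equations imply that the symplectic product
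\begin{equation}
\omega\equiv\Delta\varpi\,\delta v+\Delta\Lambda\,\delta m
-\delta\varpi\,\Delta v-\delta\Lambda\,\Delta m
=\Lambda(\Delta p\,\delta v-\delta p\,\Delta v)+\Delta\Lambda\,(\delta m+p\,\delta v)
\end{equation}
obeys
\begin{equation}
\label{omega}
\omega'=\frac{\alpha p}{\rho}\,w\,\delta\ln K,\qquad
w\equiv\Delta\ln\frac{\alpha p}{\rho}=\Delta\ln\alpha+\frac y2 .
\end{equation}
Here $w$ is the fractional change of the redshifted temperature of a shell when the star is compressed.

Near the surface $\delta p\to g\,\delta M_b$ and $\Delta p\,\delta v={\cal O}(b^{1/2})$, while $\delta m+p\,\delta v$ stays bounded. Therefore
\begin{equation}
\label{omegaR}
\omega(M_b)=\frac{M}{R\sqrt{1-2M/R}}\;\delta M_b .
\end{equation}

\subsection{Radial stability}

\noindent\textbf{Lemma 3.}
\textit{Among the equilibria with a given admissible $K(a)$ and a given $M_b$, the one with the least central pressure is radially stable. Its outer solution has $\zeta>0$ for all $a>0$.}
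\medskip

We first show that $y_c>0$ inside this star. Suppose instead that $y_c$ has a first zero at $a_1<M_b$. By \eqref{zdot}, $r^3\zeta_c/\alpha$ increases up to that point, so $\zeta_c(a_1)>0$. By \eqref{ydot}, the zero is simple.

The solution with central pressure $(1-\varepsilon)p_c$ therefore crosses the original pressure profile near $a_1$. At the crossing, to first order in $\varepsilon$, it differs from the original by $\delta v=3\varepsilon v\zeta_c>0$ and $\delta m=-p\,\delta v$. We follow this solution up to the crossing and use the original $p(a)$ beyond it.

In the outer part, eqs.~\eqref{vm} give, to first order,
\begin{equation}
\delta m=-p\,\delta v,\qquad \delta v'=\frac g\rho\,\delta v,\qquad
\delta\ln g=\left[\frac{2p}{m+3pv}-\frac4{3v}-\frac gN\right]\delta v<-\frac{2\,\delta v}{3v}.
\end{equation}
The remainders are uniformly $o(\varepsilon)$, because $1/\rho$ is integrable. For small $\varepsilon$ the composite profile is thus supported. Lemma~2 then gives an equilibrium with the same $M_b$ and a smaller central pressure, which is a contradiction. Hence $y_c>0$, and consequently $\zeta_c>0$.

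By Chandrasekhar's variational principle~\cite{Chandra}, there is no growing radial mode if
\begin{equation}
I[\chi]=\int_0^R\left[c_1\Big(\frac{d\chi}{dr}\Big)^2-c_2\chi^2\right]dr\ge0,\qquad
c_1=\frac{2\alpha^3p}{Nr^2},\quad c_2=\frac{\alpha^3(e+p)S}{Nr^4},
\end{equation}
for all regular trial functions with $\chi={\cal O}(r^3)$ at the center. Equations \eqref{zdot} and \eqref{ydot} state that $\chi_c\equiv r^3\zeta_c/\alpha$ solves the Euler-Lagrange equation of $I$, with $c_1d\chi_c/dr=\alpha^2py_c/N$. The integrand therefore equals
\begin{equation}
c_1\chi_c^2\left[\frac{d}{dr}\frac{\chi}{\chi_c}\right]^2
+\frac{d}{dr}\left[\frac{\alpha^2py_c}{N}\,\frac{\chi^2}{\chi_c}\right].
\end{equation}
The last square bracket is nonnegative and vanishes at the center, so $I\ge0$.

Finally, all smaller central pressures give smaller baryon masses, so $\partial M_b/\partial p_c\ge0$. By \eqref{omega} and \eqref{omegaR}, the constant $\omega=3\Lambda pv\,(y_c\zeta-y\zeta_c)$ is then nonnegative. Equation \eqref{zdot} now shows that $\zeta/\zeta_c$ does not increase outwards. This ratio is positive near the surface, and hence everywhere.

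\subsection{Heating of an isentropic envelope}

We now come to the competition between the pressure and the weight of the heat. It is decided by the sign of
\begin{equation}
H(a)\equiv\int_a^{M_b}\frac{\alpha p}{\rho}\,w\,da .
\end{equation}

\noindent\textbf{Lemma 4.}
\textit{Let $K$ be admissible and constant on $[a_1,M_b]$, with $a_1>0$, and let $\zeta>0$ there. Then $H>0$ on $[a_1,M_b)$.}
\medskip

In the envelope the Hamiltonian does not depend explicitly on $a$, so $\alpha h=\mu$ is constant. Integrating \eqref{tolman} gives
\begin{equation}
M-M_T=\mu b+2\int_a^{M_b}\frac{\alpha p}{\rho}\,da .
\end{equation}
Applying $\Delta$, which leaves $M$ and $b$ unchanged, we find $2H=-b\,\Delta\mu-\Delta M_T$. Both variations can be expressed locally. From $\mu=\alpha+2\alpha p/\rho$ and from \eqref{aux},
\begin{equation}
\Delta\mu=\mu w-\frac{\alpha y}{2},\qquad
\frac{\Delta M_T}{M_T}=w-\frac y2+X\zeta+\frac PX(y-2\zeta).
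\end{equation}
We thus obtain the identity
\begin{equation}
\label{identity}
2H+(\mu b+M_T)\,w=\frac{\alpha by}{2}
+M_T\left[\frac y2-X\zeta-\frac PX(y-2\zeta)\right].
\end{equation}

Appendix A\,2 shows that $\zeta>0$ implies
\begin{equation}
\label{cone}
y>(2X+4P)\,\zeta .
\end{equation}
Inserting first \eqref{above}, and then \eqref{cone} and \eqref{poly}, into \eqref{identity} yields
\begin{align}
2H+(\mu b+M_T)\,w
&>\frac{M_T}{X^2}\left[(P+X^2-2XP)\frac y2+(2XP-X^3)\zeta\right]\nonumber\\
&>\frac{M_TP\zeta}{X^2}\,(3X+2P-4XP)>0 .
\end{align}
Wherever $H\le0$ we must therefore have $w>0$, and hence $H'<0$. From such a point $H$ would keep decreasing all the way to the surface. This contradicts $H(M_b)=0$ and proves the lemma.

\subsection{Heating of arbitrary strength}

Any admissible profile can be built up by heating isentropic envelopes only. We set
\begin{equation}
K_\lambda(a)\equiv\min\{K(a),\lambda\},\qquad K(0)\le\lambda\le K_{\rm max}\equiv\sup K .
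\end{equation}
Each $K_\lambda$ is admissible, and it equals $\lambda$ above $a_\lambda\equiv\sup\{a:K(a)\le\lambda\}$.

The first member of the family is a polytrope. Since the masses of polytropes scale as $\sqrt K$, it has an equilibrium of baryon mass $M_0\sqrt{K(0)/K_0}$, with some central pressure $p_*$. We define
\begin{equation}
f(\lambda)\equiv\max_{0<p_c\le p_*}M_b(p_c,\lambda).
\end{equation}
This function is continuous, and $f(K(0))\ge M_0\sqrt{K(0)/K_0}$.

Take $K(0)<\lambda<K_{\rm max}$, so that $a_\lambda>0$, and let $p_\lambda$ be the least central pressure at which the maximum is attained. Lemma~3 applies to this star and gives $\zeta>0$. An increase of $\lambda$ produces, to first order, $\delta\ln K=\delta\lambda/\lambda$ above $a_\lambda$. At fixed $p_c=p_\lambda$ it leaves $v$, $m$ and $p$ unchanged below $a_\lambda$, so $\omega(a_\lambda)=0$.

If $a_\lambda<f(\lambda)$, then \eqref{omega}, \eqref{omegaR} and Lemma~4 give for the right derivative
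\begin{equation}
\frac{\partial M_b}{\partial\lambda}(p_\lambda,\lambda)
=\frac{R\sqrt{1-2M/R}}{\lambda M}\,H(a_\lambda)>0 .
\end{equation}
If $a_\lambda\ge f(\lambda)$, the star is unaffected. In both cases the lower right Dini derivative of $f$ is nonnegative, so $f$ is nondecreasing.

We set $M_1\equiv f(K_{\rm max})$. If $K(0)>K_0$, then already $M_1\ge f(K(0))>M_0$. Otherwise, by hypothesis, some $\lambda>K_0$ has $a_\lambda<M_0\le f(\lambda)$. There $f$ increases strictly, so again $M_1>M_0$. Every baryon mass in $(0,M_1]$ is attained, by continuity in $p_c$, and Lemma~3 provides a radially stable equilibrium for each. This proves Theorem~1.

Note that we have not assumed that the sequence of equilibria has a single maximum, or that the heating is small.

\section{Thermal support: general EOS}

\subsection{Upper bound on the baryon mass}

We now take any cold EOS satisfying the assumptions of Section II\,A, with enthalpy $h_0(p)$, energy density $e_0(p)$ and inverse function $p_0(e)$. For self-bound matter we set $p_0=0$ below the surface density. For the hot matter we write
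\begin{equation}
e=\rho\,[1+\epsilon_{\rm cold}(\rho)+\epsilon_{\rm th}],\qquad
p_{\rm th}\equiv p-p_0(e),
\end{equation}
with $\epsilon_{\rm th}\ge0$. Thus $p_{\rm th}$ is the thermal pressure at fixed \textit{energy} density. It can be negative, and it never exceeds the usual thermal pressure at fixed $\rho$.

\medskip\noindent\textbf{Theorem 2.}
\textit{Consider any hot equilibrium, stable or not. Let $\Pi\ge0$ be such that $p_{\rm th}\le\Pi$ wherever $p>\Pi$. Then}
\begin{equation}
\label{bound}
\int_{p>\Pi}\left[1+\frac{\epsilon_{\rm th}}{h_0(p-\Pi)}\right]da\ \le\ M_* .
\end{equation}

The proof converts the core of the hot star into a supported cold configuration. We mark the hot star with bars and assume $\Pi<\bar p(0)$, since otherwise there is nothing to prove. We choose $\Pi_1\in(\Pi,\bar p(0))$ and define, in the region $\bar p\ge\Pi_1$,
\begin{equation}
p=\bar p-\Pi_1,\qquad k=\frac{\bar e+p}{\bar\rho},\qquad
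u=\frac{k}{e_0(p)+p},\qquad d\tilde a=\frac{k}{h_0(p)}\,da .
\end{equation}
The hypothesis gives $p<p_0(\bar e)$, so that $e_0(p)<\bar e$ and $u>1/\bar\rho$. Moreover, $u$ is integrable by \eqref{low}. Lemma~1 therefore applies.

In terms of $\tilde a$, the equations for $v$ and $m$ in that lemma are exactly eqs.~\eqref{vm} for cold matter. In addition,
\begin{equation}
-\frac{dp}{d\tilde a}=h_0\,\frac{\bar h}{k}\,\bar g\ \ge\ h_0\,g .
\end{equation}
The cold profile is thus supported, and Lemma~2 gives $\int d\tilde a\le M_*$.

The concavity of $h_0$ implies $h_0(p)\le1+\epsilon_{\rm cold}(\bar\rho)+p/\bar\rho$, and hence $k\ge h_0(p)+\epsilon_{\rm th}$. Letting $\Pi_1\to\Pi$ proves \eqref{bound}. The constant $M_*$ cannot be lowered, as the cold stars with $\Pi=0$ show.

\subsection{Size and sign of the thermal support}

Theorem~2 shows that the baryon mass in excess of $M_*$ is at most that of the layer with $p\le\Pi$. If $e$ does not increase outwards, then $m/r^3\ge M/R^3$ and $-p'\ge M/(4\pi R^4)$. The mass of the layer is then at most $4\pi R^4\Pi/M$, and so
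\begin{equation}
\label{size}
M_b-M_*\le\frac{4\pi R^4\Pi}{M}\simeq0.08\,M_\odot
\left(\frac{R}{12\,{\rm km}}\right)^{4}
\left(\frac{2\,M_\odot}{M}\right)
\left(\frac{\Pi}{1\,{\rm MeV\,fm^{-3}}}\right).
\end{equation}
For a very extended envelope, \eqref{bound} is the more useful form.

If $p_{\rm th}\le0$ throughout the star, we can take $\Pi=0$ and obtain
\begin{equation}
\label{lower}
M_b\le M_*-\int_0^{M_b}\frac{\epsilon_{\rm th}}{h_0(p)}\,da .
\end{equation}
Heat then reduces the baryon mass that can be supported.

To see when this happens, consider the hybrid EOSs used in simulations, $p=p_{\rm cold}(\rho)+(\Gamma_{\rm th}-1)\rho\epsilon_{\rm th}$. Let $c_s^2$ be the minimum of $dp_0/de$ between $e-\rho\epsilon_{\rm th}$ and $e$. Then
\begin{equation}
p_{\rm th}\le(\Gamma_{\rm th}-1-c_s^2)\,\rho\,\epsilon_{\rm th}.
\end{equation}
Equation \eqref{lower} therefore holds whenever the heat is confined to regions with $\Gamma_{\rm th}-1\le c_s^2$.

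The ideal fluid of Section III never meets this condition, since it has $\Gamma_{\rm th}-1=1>c_s^2$. Nucleonic models have $\Gamma_{\rm th}$ roughly between $1.3$ and $2$~\cite{Han}, so a stiff core can meet it. Self-bound matter with constant $c_s^2\ge\Gamma_{\rm th}-1$ meets it for every distribution of heat. When both a stiff core and a soft envelope are hot, Theorem~2 bounds the net gain but does not fix its sign.

\section{Conclusions}

We have studied, without approximating the gravitational field or the amount of heat, how shock heating changes the collapse threshold of a nonrotating remnant. For the $\Gamma=2$ ideal fluid, the thermal support inferred in ref.~\cite{BGR} from two binaries is general in this limit. Every convectively stable entropy profile opens a range of baryon masses above the cold maximum in which a radially stable equilibrium exists. A remnant in this range loses its equilibrium when it cools, which is a mechanism for a \textit{delayed} collapse.

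The same conclusion does not hold for every EOS. The gain is limited by \eqref{bound} and \eqref{size}, and it becomes a loss when the heat resides where $\Gamma_{\rm th}-1\le c_s^2$. This is consistent with the different behavior of ideal-fluid~\cite{BGR,PES} and nuclear~\cite{Kaplan} models. The bounds also provide exact tests for codes that construct hot stars.

Two extensions remain open. Theorem~1 uses $\Gamma=2$ in the inequalities of the Appendix, and we have not proved it for other exponents. More importantly, both theorems rely on spherical symmetry, and corresponding statements for differentially rotating remnants will require further ideas.

\appendix
\section{Two inequalities for the ideal fluid}

\subsection{The bounds on the equilibria}

Let $\tau\equiv(e+p)/(e+3p)$, so that $1/2<\tau<1$ and $D+2P=\sigma X\tau$. Equation \eqref{Xdot} and the relation $\sigma=4\pi r^2(e+3p)/(N^2X)$ give
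\begin{equation}
\dot X=X(\sigma-1-2X+\sigma X\tau),\qquad
\frac{\dot\sigma}{\sigma}=3-\sigma+\sigma X\tau+\frac{\dot e+3\dot p}{e+3p}.
\end{equation}
Because $K$ is nondecreasing, $\dot\rho/\rho\le\dot p/(2p)$. The last term is therefore at most
\begin{equation}
-X\tau\left(4+\frac{\rho}{2p}\right)=-X\left(3\tau+\frac{\tau^2}{1-\tau}\right)\le-X(6\tau-1),
\end{equation}
where the final step is equivalent to $(2\tau-1)^2\ge0$. On a line $\sigma+cX=d$ we thus have
\begin{equation}
\dot\sigma+c\dot X\le\sigma(3-\sigma)+cX(\sigma-1-2X)+\sigma X\,[1-(6-d)\tau].
\end{equation}

The solution starts from $(\sigma,X)=(3,0)$. For $(c,d)=(1,4)$ the right-hand side is $-4(X-1)^2+\sigma X(1-2\tau)<0$, so this line is never reached. The line $(c,d)=(2,6)$ could then be reached only at $X>2$. There the right-hand side is $-14X^2+34X-18<0$. This proves \eqref{lines}. Since $m/(rN^2)<X<3$, it also gives $N^2>1/7$.

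To bound the radius, allow for the moment $R=\infty$. From $d\sqrt p/dr\le-m/(2\sqrt{K_{\rm max}}\,r^2)$ we obtain $\rho\ge m/(4K_{\rm max}r)$ for $r\le R/2$. Since $e$ decreases outwards, we also have $\rho\le e\le3m/(4\pi r^3)$. Hence $r^2\le3K_{\rm max}/\pi$ for $r\le R/2$, and $R<2\sqrt{K_{\rm max}}$. It follows that $M_b\le\sqrt7\,\rho(0)\,4\pi R^3/3$ tends to zero with $p_c$, uniformly over the profiles $K_\lambda$.

\subsection{The lower bound on the compression}

Where $\zeta>0$, eqs.~\eqref{zdot} and \eqref{ydot} show that $\eta\equiv y/\zeta$ satisfies
\begin{equation}
\dot\eta=(3-2X)\eta-\frac{\eta^2}{2}+\left(2+\frac DP\right)\big[(X-P)\eta-S\big].
\end{equation}
Set $\eta_0\equiv2X+4P$ and $B\equiv16P-2X-4X^2-12XP$. At a point where $\eta=\eta_0$, this equation and eqs.~\eqref{Xdot} and \eqref{Pdot} give
\begin{align}
\dot\eta&=B-16P^2+\frac DP\,(X^2+2XP-4P^2-4X+2P),\\
\dot\eta_0&=B+16P^2+D\,(2-2X+8P).
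\end{align}
Since $X<3$, the difference is
\begin{equation}
\dot\eta_0-\dot\eta=32P^2+\frac DP
\left[12\Big(P-\frac X6\Big)^2+\frac43X(3-X)\right]>0 .
\end{equation}
If $\eta\le\eta_0$ at some interior point, then $\eta<\eta_0$ at all interior points further out. At the surface, however, \eqref{surf} gives $\eta-\eta_0=4-X>0$. This contradiction proves \eqref{cone}.

\begin{thebibliography}{99}
\bibitem{BGR} L.~Baiotti, B.~Giacomazzo and L.~Rezzolla, Phys. Rev. D \textbf{78}, 084033 (2008), arXiv:0804.0594.
\bibitem{PES} V.~Paschalidis, Z.~B.~Etienne and S.~L.~Shapiro, Phys. Rev. D \textbf{86}, 064032 (2012).
\bibitem{BJO} A.~Bauswein, H.-T.~Janka and R.~Oechslin, Phys. Rev. D \textbf{82}, 084043 (2010).
\bibitem{Han} M.-Z.~Han, Y.~Gao, K.~Kiuchi and M.~Shibata, arXiv:2504.08514 (2025).
\bibitem{Prompt} \textit{Impact of thermal effects on prompt-collapse binary neutron star mergers}, arXiv:2508.09333 (2025).
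\bibitem{Kaplan} J.~D.~Kaplan {\it et al.}, Astrophys. J. \textbf{790}, 19 (2014).
\bibitem{Koch} H.~Kochankovski {\it et al.}, arXiv:2611.35154 (2026).
\bibitem{Shapiro} S.~L.~Shapiro, Phys. Rev. D \textbf{58}, 103002 (1998).
\bibitem{LWZ} Z.~Lin, Y.~Wang and H.~Zhu, arXiv:2609.14250 (2026).
\bibitem{KC} H.~B.~Keller and D.~S.~Cohen, J. Math. Mech. \textbf{16}, 1361 (1967).
\bibitem{CR} M.~G.~Crandall and P.~H.~Rabinowitz, Arch. Ration. Mech. Anal. \textbf{58}, 207 (1975).
\bibitem{RR} C.~E.~Rhoades and R.~Ruffini, Phys. Rev. Lett. \textbf{32}, 324 (1974).
\bibitem{Causal} \textit{Causal Limits on Neutron Star Observables}, arXiv:2612.43228 (2026).
\bibitem{Bondi} H.~Bondi, Proc. R. Soc. London A \textbf{282}, 303 (1964).
\bibitem{Thorne} K.~S.~Thorne, Astrophys. J. \textbf{144}, 201 (1966).
\bibitem{CST} G.~B.~Cook, S.~L.~Shapiro and S.~A.~Teukolsky, Astrophys. J. \textbf{422}, 227 (1994).
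\bibitem{Chandra} S.~Chandrasekhar, Astrophys. J. \textbf{140}, 417 (1964).
\end{thebibliography}

\end{document}
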